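\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\title[Li's criteria for finite EI categories]{A short proof of Li's criteria for finite EI categories of finite representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite EI category with two objects consists of two finite groups and a biset. Li found necessary conditions on these data for the category algebra to have finite representation type. We derive them from one dimension count and two cross-ratio computations, without block theory, covering theory or classification lists. One clause of Li's statement is false as worded; we give a counterexample and prove the corrected clause. We also obtain short proofs of his other main results on categories with two objects.
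\end{abstract}
\maketitle

\section{Introduction}

A \textit{finite EI category} is a category with finitely many morphisms whose endomorphisms are all invertible. Its category algebra over an algebraically closed field $k$ of characteristic $p\geqslant 0$ has \textit{finite representation type} if there are only finitely many isomorphism classes of indecomposable modules. For one object, Higman's theorem \cite{Higman} says when this happens. For two objects, Dietrich \cite{Dietrich} settled the case where the automorphism groups are $p$-groups, and Li \cite{Li1} the case where their orders are invertible in $k$. Arbitrary groups were then treated by Li in \cite{Li2}. Our purpose is to give a simple proof of the main theorem of that paper.

Let $\cC$ be a connected skeletal finite EI category with two objects $x,y$, labelled so that $X=\cC(x,y)$ is nonempty and $\cC(y,x)$ is empty. Write $G=\cC(x,x)$ and $H=\cC(y,y)$. Fix $\alpha\in X$ and put
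\begin{align*}
G_0&=\{g\in G\mid \alpha g=\alpha\}, & G_1&=\{g\in G\mid \alpha g\in H\alpha\},\\
H_0&=\{h\in H\mid h\alpha=\alpha\}, & H_1&=\{h\in H\mid h\alpha\in \alpha G\}.
\end{align*}
As usual, $O^{p'}G$ is the subgroup generated by the $p$-elements of $G$.

\begin{theorem}\label{main}
Suppose that $k\cC$ has finite representation type.
\begin{enumerate}
\item The Sylow $p$-subgroups of $G$ and of $H$ are cyclic.
\item At least one of $G$ and $H$ is transitive on $X$.
\item If $p\geqslant5$, then at least one of $O^{p'}G$ and $O^{p'}H$ acts trivially on $X$. Moreover, $G_0$ has order prime to $p$ or contains a Sylow $p$-subgroup of $G$, and the same holds for $H_0$ in $H$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{Li2}, with one necessary correction. The last clause is worded there as follows: $Q\cap H_0\in\{1,Q\}$ for \textit{every} $p$-subgroup $Q\leqslant H$, and similarly for $G$. Example \ref{counter} shows that this is false. Our clause is equivalent to the same assertion for all $Q$ containing a Sylow $p$-subgroup of $H_0$. It is the statement addressed by the argument for \cite[Proposition 3.12]{Li2}, which needs $p$ to divide both $|H_1|$ and $|H:H_1|$. It is also the form applied in \cite[Corollary 3.13, Proposition 5.6]{Li2}.

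The only earlier proof we know is Li's. It obtains (2) from three constructions, chosen according to how two permutation modules decompose. For (3) it uses Scott modules, Brauer trees and their exceptional multiplicities, Dietrich's classification, and the Bongartz--Gabriel list of representation-finite algebras with two simple modules \cite{BG}. We need none of these. Part (2) reduces to the inequality $rs<r+s$ for two numbers of double cosets. Each half of (3) follows from one explicit family of representations, whose parameter is recovered from four lines in a plane.

The same arguments give the other three theorems in the introduction of \cite{Li2}. They play no part in the proof of Theorem \ref{main}. We state explicitly the hypothesis on Sylow subgroups, which is a standing assumption in \cite{Li2}.

\begin{theorem}\label{both}
Let $p\neq2,3$. Suppose that $G$ and $H$ have cyclic Sylow $p$-subgroups and are both transitive on $X$. Then $k\cC$ has finite representation type exactly when $O^{p'}G$ and $O^{p'}H$ act trivially on $X$.
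\end{theorem}

\begin{theorem}\label{perm}
Suppose that $k\cC$ has finite representation type, and let $M=k[H/H_1]$. Then $\dim\End_{kH}M=|H_1\backslash H/H_1|\leqslant3$, the top of $M$ is multiplicity-free, and $\Hom_{kH}(M',M'')=0$ whenever $M=M'\oplus M''$.
\end{theorem}

\begin{theorem}\label{abelian}
Let $p\neq2,3$. Suppose that $G$ and $H$ are abelian with cyclic Sylow $p$-subgroups, and that $H$ is transitive on $X$. Let $\varepsilon\in\{0,1,2\}$ count how many of $O^{p'}G$ and $O^{p'}H$ are nontrivial. Then $k\cC$ has finite representation type exactly when these two subgroups act trivially on $X$ and $|H:H_1|\leqslant 3-\varepsilon$.
\end{theorem}

Several ingredients are borrowed. The dimension count is the classical argument of Tits; see \cite{BGP}, and \cite[Section 3.1]{LZ} for a recent version for comma categories. The use of the permutation modules on $G/G_1$ and $H/H_1$ comes from \cite{Li2}. So does the passage to a subcategory in Proposition \ref{first}, which merges Lemmas 3.3 and 3.5 there. It is known that homomorphisms between $k[t]/(t^4)$-modules form a problem of infinite type (see \cite{BG,HM}), and matrix families like the one we write down go back to Birkhoff \cite{Birkhoff}. Induction from the normalizer of a subgroup of order $p$ is standard for groups with cyclic Sylow subgroups \cite{Alperin}. What we add is the application of the dimension count to these permutation modules, the construction in Proposition \ref{second}, and the counterexample.

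Section 2 sets up the two tools. Section 3 proves Theorem \ref{main} and then Theorem \ref{perm}. Section 4 contains the counterexample and the proofs of Theorems \ref{both} and \ref{abelian}.

Modules are finite-dimensional left modules, and we identify $k\cC$-modules with representations of $\cC$. The invariants and coinvariants of a group $K$ in a module $V$ are written $V^K$ and $V_K$. For $p=0$, all $p$-subgroups are taken to be trivial. Statements of \cite{Li2} are cited from its arXiv version.

\section{Preliminaries}

A representation of $\cC$ consists of a $kG$-module $V$, a $kH$-module $W$, and linear maps $\varphi_\beta\colon V\to W$ for $\beta\in X$ such that $\varphi_{h\beta g}=h\varphi_\beta g$. For fixed $V$ and $W$, these families form a vector space $\mathcal R(V,W)$.

An algebra of finite representation type has only finitely many modules of each dimension, up to isomorphism. For this reason we shall never have to check that a representation is indecomposable.

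\begin{lemma}\label{tits}
If $k\cC$ has finite representation type and $V\neq0$, then
\[
\dim \mathcal R(V,W)<\dim\End_{kG}V+\dim\End_{kH}W.
\]
\end{lemma}

\begin{proof}
The right side is the dimension of the algebraic group $\Aut_{kG}V\times\Aut_{kH}W$. Its orbits on $\mathcal R(V,W)$ are the isomorphism classes. There are finitely many, so one of them has dimension $\dim\mathcal R(V,W)$. The inequality is strict because the scalars $(c,c)$, $c\in k^\times$, act trivially.
\end{proof}

For $V=W=k$, the left side counts the orbits of the biset $X$. Thus finite representation type forces $X=H\alpha G$, \textit{which we assume from now on}. A family $(\varphi_\beta)$ then amounts to a single linear map $\varphi=\varphi_\alpha$ such that
\begin{equation}\label{rule}
h\varphi=\varphi g\quad\text{whenever}\quad h\alpha=\alpha g.
\end{equation}
The pairs $(h,g)$ with $h\alpha=\alpha g$ form a subgroup $S\leqslant H\times G$. Its projections to the factors are $H_1$ and $G_1$, and its intersections with them are $H_0$ and $G_0$. Hence $G_0\lhd G_1$, $H_0\lhd H_1$, and
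\begin{equation}\label{goursat}
G_1/G_0\cong S/(H_0\times G_0)\cong H_1/H_0.
\end{equation}
Every linear map $V_{G_1}\to W^{H_1}$, viewed as a map $V\to W$, satisfies \eqref{rule}. So under the hypotheses of Lemma \ref{tits},
\begin{equation}\label{count}
\dim V_{G_1}\cdot\dim W^{H_1}<\dim\End_{kG}V+\dim\End_{kH}W.
\end{equation}

Our second tool is the cross-ratio. For $\lambda\in k$, consider the four lines
\begin{equation}\label{lines}
\xi=0,\qquad \eta=0,\qquad \xi+\eta=0,\qquad \xi+\lambda\eta=0
\end{equation}
in a plane with coordinates $\xi,\eta$. A linear automorphism preserving each of the first three is a scalar. Therefore \textit{the plane with these four ordered lines determines $\lambda$}.

Apart from the Sylow and Krull--Schmidt theorems, the proof of Theorem \ref{main} quotes three classical facts about a finite group $K$.
\begin{itemize}
\item (Higman \cite{Higman}) If $kK$ has finite representation type, then the Sylow $p$-subgroups of $K$ are cyclic.
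\item (Burnside; see \cite[Chapter 5]{Isaacs}) A Sylow subgroup of $K$ that is central in its normalizer has a normal complement in $K$.
\item (Schur--Zassenhaus; see \cite[Chapter 3]{Isaacs}) A normal Sylow subgroup of $K$ has a complement.
\end{itemize}

\section{Criteria for finite representation type}

\subsection{Transitivity of the two actions}

\begin{proposition}\label{trans}
If $k\cC$ has finite representation type, then $G_1=G$ or $H_1=H$. Accordingly, $X=H\alpha$ or $X=\alpha G$.
\end{proposition}

\begin{proof}
Take $V=k[G/G_1]$ and $W=k[H/H_1]$. Both $V_{G_1}$ and $\End_{kG}V$ have dimension $r=|G_1\backslash G/G_1|$. Both $W^{H_1}$ and $\End_{kH}W$ have dimension $s=|H_1\backslash H/H_1|$. By \eqref{count} we have $rs<r+s$, so $r=1$ or $s=1$.
\end{proof}

\subsection{The role of $p$-subgroups}

\begin{proposition}\label{first}
If $p\geqslant5$ divides $|G_1:G_0|$, then $k\cC$ has infinite representation type.
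\end{proposition}

\begin{proof}
Choose $g\in G_1$ of order $p$ modulo $G_0$, and $h\in H_1$ with $h\alpha=\alpha g$. The groups $A=G_0\langle g\rangle$ and $B=\langle h\rangle H_0$, together with the set $Y=\alpha A=B\alpha$, form a subcategory $\cD$.

Composing a morphism in $\cD$ with one outside $\cD$, in either order, gives a morphism outside $\cD$. Indeed, $A$ and $B$ are subgroups that preserve $Y$. Also, if $a\in A$, $c\in G$ and $\alpha ac\in\alpha A$, then $ac\in G_0A=A$, so $c\in A$; the same argument applies to $H$. Thus $k\cD$ is a direct summand of $k\cC$ as a $k\cD$-bimodule, and every $k\cD$-module $M$ is a summand of the restriction of $k\cC\otimes_{k\cD}M$. By Krull--Schmidt, it suffices to show that $k\cD$ has infinite representation type.

Let $V=W=k[t]/(t^4)\oplus k[t]/(t^2)$, with generators $e$ and $f$ for the two summands. Let $G_0$ and $H_0$ act trivially, and let $g$ and $h$ act as $1+t$, which has order $p$. Elements of $A$ and $B$ that correspond under \eqref{goursat} act as the same power of $1+t$. So every $k[t]$-linear map $V\to W$ defines a representation of $\cD$. For $\lambda\in k$ take
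\[
\varphi_\lambda(e)=te+f,\qquad \varphi_\lambda(f)=t^2e+\lambda tf.
\]
The subquotient $\ker t^3/t(\ker t^3)$ of $V$ is a plane with basis $te,f$. If $v\in\ker t^3$ has class $\xi te+\eta f$, then
\[
\varphi_\lambda(v)\in(\xi+\eta)t^2e+(\xi+\lambda\eta)tf+kt^3e.
\]
Hence the four conditions
\[
t^2v=0,\qquad v\in tV,\qquad t\varphi_\lambda(v)=0,\qquad \varphi_\lambda(v)\in t^2W
\]
define the four lines \eqref{lines}. An isomorphism of representations respects the plane and each of these conditions. So different values of $\lambda$ give nonisomorphic representations.
\end{proof}

\begin{proposition}\label{second}
Suppose that $p\geqslant5$ and that $H$ has cyclic Sylow $p$-subgroups. If $p$ divides both $|H_1|$ and $|H:H_1|$, then $k\cC$ has infinite representation type.
\end{proposition}

\begin{proof}
Choose Sylow $p$-subgroups $Q$ of $H_1$ and $P=\langle z\rangle$ of $H$ with $1<Q<P$. Put $n=|P|$, $m=|P:Q|$ and $t=z-1$. Then $kP=k[t]/(t^n)$, the group $Q$ is generated by $z^m=1+t^m$, and both $m$ and $n-m$ are at least $5$. We shall construct $kH$-modules $W_0,\dots,W_3$ and vectors $w_i\in W_i^{H_1}$ such that
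\begin{equation}\label{detect}
t^jw_i\in t^{2j+1}W_i\iff i\neq j\qquad(0\leqslant i,j\leqslant3).
\end{equation}

This is enough. Take $V=k^2$ with trivial $G$-action, $W=W_0\oplus\dots\oplus W_3$, and
\[
\varphi_\lambda(\xi,\eta)=\bigl(\xi w_0,\ \eta w_1,\ (\xi+\eta)w_2,\ (\xi+\lambda\eta)w_3\bigr)\in W^{H_1}.
\]
This defines a representation of $\cC$. By \eqref{detect}, the subspaces $\{v\in V\mid t^j\varphi_\lambda(v)\in t^{2j+1}W\}$, for $0\leqslant j\leqslant 3$, are the four lines \eqref{lines}. So the isomorphism class determines $\lambda$.

\smallskip
\textit{The modules.} Let $Z$ be the subgroup of order $p$ in $P$, and put $N=N_H(Z)$ and $C=C_H(Z)$. The automorphisms of $P$ that fix $Z$ pointwise form a $p$-group, while $N_C(P)/C_C(P)$ has order prime to $p$. Hence $N_C(P)=C_C(P)$, and by Burnside's theorem $P$ has a normal complement $R$ in $C$. Being characteristic in $C$, it is normal in $N$. Now $C/R\cong P$ is a normal Sylow subgroup of $N/R$, so $N/R=P\rtimes E$ for some $E$.

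Make $kP$ a $kN$-module by letting $R$ act trivially, $P$ by multiplication and $E$ by conjugation. An automorphism $z\mapsto z^a$ sends $t$ to $at$ modulo $t^2$, and $a^{p-1}=1$ in $k$. So the ideals $(t^j)$ are submodules, and $N$ acts trivially on $(t^{p-1})/(t^p)$. For $0\leqslant i\leqslant3$ set
\[
U_i=(t^{p-1-i})/(t^{p+i}),\qquad W_i=kH\otimes_{kN}U_i=U_i\oplus F_i,
\]
where $F_i$ is the sum of the subspaces $h\otimes U_i$ with $h\notin N$. Since $p+3\leqslant p^2\leqslant n$, we have $U_i\cong k[t]/(t^{2i+1})$ as a $kP$-module.

The $kP$-module $F_i$ is free. Indeed, $Z$ is normal in $N$ and all $p$-subgroups are cyclic, so $Z$ is the only subgroup of order $p$ in $N$. If $Z$ fixes a coset $hN$, then $h^{-1}Zh\leqslant N$, and therefore $h\in N$. Thus $P$ permutes the cosets $hN\neq N$ freely.

\smallskip
\textit{The vectors.} Let $u_i\in U_i$ be the class of $t^{p-1}$. It generates $t^iU_i$ over $kP$, and $N$ fixes it modulo $t^{i+1}U_i$. It is fixed by $Q$, because $t^mu_i=0$. We may therefore define
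\[
w_i=\sum_{hQ\in H_1/Q}h\otimes u_i\in W_i^{H_1}.
\]
The component of $w_i$ in $F_i$ is fixed by $Q$, so it is killed by $t^m$. As $F_i$ is free, this component lies in $t^{n-m}F_i\subseteq t^4F_i$. It has no effect on \eqref{detect}, since $j+4\geqslant2j+1$ for $j\leqslant 3$.

The component of $w_i$ in $U_i$ is congruent to $|H_1\cap N:Q|\,u_i$ modulo $t^{i+1}U_i$. The index is prime to $p$, so this component generates $t^iU_i$. The left side of \eqref{detect} thus says that $t^{i+j}U_i\subseteq t^{2j+1}U_i$. This holds for $j<i$, because $i+j\geqslant2j+1$. It holds for $j>i$, because $t^{i+j}U_i=0$. It fails for $j=i$, because $t^{2i}U_i\neq0=t^{2i+1}U_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The algebras $kG$ and $kH$ are quotients of $k\cC$, so (1) follows from Higman's theorem. Part (2) is Proposition \ref{trans}.

Let $p\geqslant5$. Passing to $\cC^{\mathrm{op}}$ preserves the representation type and exchanges the roles of $G$ and $H$. By Proposition \ref{first}, the index $|G_1:G_0|=|H_1:H_0|$ is prime to $p$. If $G_1=G$, then $G_0$ is normal in $G$ of index prime to $p$. It then contains $O^{p'}G$, which consequently acts trivially on $X=H\alpha$. The case $H_1=H$ is symmetric. Finally, by Proposition \ref{second}, one of $|H_1|$ and $|H:H_1|$ is prime to $p$. Hence so is one of $|H_0|$ and $|H:H_0|$. The assertion for $G_0$ follows by symmetry.
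\end{proof}

\subsection{The permutation module}

\begin{proof}[Proof of Theorem \ref{perm}]
We have $W^{H_1}\cong\Hom_{kH}(M,W)$. For the trivial module $V=k^d$, inequality \eqref{count} therefore reads
\[
d\cdot\dim\Hom_{kH}(M,W)<d^2+\dim\End_{kH}W.
\]
With $d=2$ and $W=M$ we get $\dim\End_{kH}M<4$. With $d=1$ we get $\dim\Hom_{kH}(M,W)\leqslant\dim\End_{kH}W$. Taking $W$ simple gives the second assertion, and taking $W=M''$ gives the third.
\end{proof}

\section{Classification in special cases}

For positive integers $d_0,\dots,d_n$, let $\cS(d_0;d_1,\dots,d_n)$ be the category whose objects consist of $k[t]/(t^{d_i})$-modules $M_i$ for $0\leqslant i\leqslant n$, and linear maps $\Top M_0\to\Soc M_i$ for $1\leqslant i\leqslant n$. Morphisms are tuples of module homomorphisms compatible with these maps. We use Gabriel's theorem \cite{Gabriel}: a connected quiver has finite representation type if and only if its graph is a Dynkin diagram of type $A$, $D$ or $E$.

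\begin{lemma}\label{star}
The category $\cS(d_0;d_1,\dots,d_n)$ has finitely many indecomposables if and only if the star whose arms have $d_0-1,d_1,\dots,d_n$ vertices, not counting the center, is a Dynkin diagram.
\end{lemma}

\begin{proof}
Filter $\Top M_0$ by the images of $\ker t^j$ for $1\leqslant j<d_0$. For $i\geqslant1$, filter $\Soc M_i$ by its intersections with $t^jM_i$ for $1\leqslant j<d_i$. Together with the given maps, this is a representation of the star, with $\Top M_0$ at the center.

All filtered spaces of these lengths arise, from sums of Jordan blocks. Every isomorphism of the filtered spaces lifts to the modules, because a basis adapted to the filtration comes from a Jordan basis. So the indecomposable objects correspond bijectively to the indecomposable representations of the star whose filtration arrows are injective.

Any other indecomposable representation of the star is supported on one arm. To see this, decompose its restriction to a chain of filtration arrows into intervals: those not reaching the end of the chain split off from the whole representation. There are only finitely many such indecomposables, and Gabriel's theorem finishes the proof.
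\end{proof}

\subsection{Intersections with arbitrary $p$-subgroups}

\begin{example}\label{counter}
Let $p=7$, and let $T$ be the additive group of $\mathbb F_8$. Let a cyclic group $P$ of order $49$ act on $T$ through a surjection $P\to\mathbb F_8^\times$, with kernel $Z$. Take $G=1$, $H=T\rtimes P$, $X=\mathbb F_8$ with the affine action, and $\alpha=0$. Then $H_0=H_1=P$. The stabilizer $Q$ of $1\in X$ has order $49$, and $Q\cap H_0=Z$ is neither $1$ nor $Q$.

Nevertheless, $k\cC$ has finite representation type. The group $P$ permutes the seven nontrivial characters of $T$ transitively, with stabilizer $Z$. Fix one of them, $\chi$. A $kH$-module $W$ is then equivalent to a pair consisting of a $kP$-module $W^T$ and a $kZ$-module $W_\chi$, the $\chi$-eigenspace. Over $kP$ we have $W=W^T\oplus(kP\otimes_{kZ}W_\chi)$, so there is a natural isomorphism
\[
W^P\cong\Soc_{kP}(W^T)\oplus\Soc_{kZ}(W_\chi).
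\]
By \eqref{rule}, a representation of $\cC$ is a module $W$ with a linear map from a vector space to $W^P$. Thus $k\cC$-mod is equivalent to $\cS(1;49,7)$, whose star is of type $A_{57}$.
\end{example}

\subsection{Both groups are transitive}

In the remaining two proofs, $P$ and $Q$ are Sylow $p$-subgroups of $G$ and $H$ respectively. The first uses Higman's averaging argument, as does \cite[Proposition 3.8]{Li2}.

\begin{proof}[Proof of Theorem \ref{both}]
Here $G_1=G$ and $H_1=H$, so necessity follows from Proposition \ref{first}. Conversely, suppose that $P\leqslant G_0$ and $Q\leqslant H_0$. Then $P$, $Q$ and $\alpha$ form a subcategory $\cD$. Its representations form the category $\cS(|P|;|Q|)$, which has finitely many indecomposables by Lemma \ref{star}. It remains to show that every $k\cC$-module $M$ is a summand of $k\cC\otimes_{k\cD}M$.

The multiplication map $k\cC\otimes_{k\cD}M\to M$ has the $k\cD$-linear section $f\colon v\mapsto1\otimes v$. Averaging its two components gives another section,
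\[
\bar f_x=\frac1{|G:P|}\sum_{gP\in G/P}gf_xg^{-1},\qquad
\bar f_y=\frac1{|H:Q|}\sum_{hQ\in H/Q}hf_yh^{-1},
\]
which commutes with $G$ and $H$. Whenever $h\alpha=\alpha g$, we have $\alpha gf_xg^{-1}=hf_yh^{-1}\alpha$. So this map depends only on the common class of $g$ and $h$ in $G/G_0\cong H/H_0$. Both $\alpha\bar f_x$ and $\bar f_y\alpha$ equal its average over that group. Hence $\bar f$ is $k\cC$-linear.
\end{proof}

\subsection{Both groups are abelian}

\begin{proof}[Proof of Theorem \ref{abelian}]
Here $G_1=G$. Put $n=|H:H_1|$. If $k\cC$ has finite representation type, then $n\leqslant3$ by Theorem \ref{perm}. With Proposition \ref{first}, this shows that $|G:G_0|$ and $|H:H_0|$ are invertible in $k$. So in both directions we may assume that $P\leqslant G_0$ and $Q\leqslant H_0$, that is, that $P$ and $Q$ act trivially on $X$.

Decompose $V=\bigoplus V_\chi$ and $W=\bigoplus W_\psi$ into generalized eigenspaces for the characters $\chi\colon G\to k^\times$ and $\psi\colon H\to k^\times$. The summands are arbitrary modules over $kP$ and $kQ$ respectively. The group $S$ is the direct product of $Q\times P$ and a group of order invertible in $k$. Hence \eqref{rule} says that each component of $\varphi$ is a map $\Top V_\chi\to\Soc W_\psi$, and that it vanishes unless $\chi(g)=\psi(h)$ for all $(h,g)\in S$.

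Each $\psi$ is matched in this way with at most one $\chi$. Each $\chi$ is matched with either no $\psi$ or exactly $n$ of them, and the trivial $\chi$ is matched. So $k\cC$-mod is a finite product of copies of $kP$-mod, of $kQ$-mod, and of
\[
\cS(|P|;\underbrace{|Q|,\dots,|Q|}_{n}),
\]
with the last occurring at least once. Each of $|P|$ and $|Q|$ is $1$ or at least $5$. The star of Lemma \ref{star} is therefore Dynkin exactly when $n\leqslant3-\varepsilon$.
\end{proof}

\end{document}
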